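# The Lyapunov spectrum of the many-dimensional random Lorentz gas beyond the dilute limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Lyapunov spectrum of the $d$-dimensional random Lorentz gas rests on a long-flight approximation, which requires a reduced density $\varphi\ll 1/d$. In this paper we keep the tangent dynamics exact and follow the spectrum up to densities of order $d$. For uncorrelated collisions we obtain the sum of the $p$ largest exponents with an error bound valid for all $d$, $p$ and $\varphi$. It determines the bulk of the spectrum for $\varphi\ll d$. For $\varphi\propto d$ we prove convergence to an explicit curve, which also gives the spectrum for isotropically oriented cylinders. For the deterministic billiard, recollisions included, we prove that all but a vanishing fraction of the positive exponents are asymptotic to $\sqrt\varphi\,v/a$ when $1/d\ll\varphi\ll d/\log^2 d$.

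## I. Introduction

The Lorentz gas is one of the few chaotic systems whose Lyapunov exponents can be derived from kinetic theory. The dilute random gas has been treated in two and three dimensions [1], density corrections are known in two dimensions [2], and there are rigorous asymptotics for periodic arrays of small scatterers [3]. De Wijn and van Beijeren [4] obtained all exponents in arbitrary dimension $d$, using two approximations. Collisions were taken to be uncorrelated, and the wave front arriving at a scatterer was taken to be flat. The tangent dynamics then becomes a product of independent isotropic matrices, of the type solved by Newman [5].

The second approximation requires $\varphi\ll1/d$, where $\varphi$ is the number density times the volume of a scatterer. For non-overlapping scatterers at large $d$ this is automatic. For overlapping ones it is far below the densities $\varphi\sim d$ at which caging sets in [6]. The approximation also fails for the cylindrical scatterers that mimic hard disks. De Wijn [7] simulated the isotropic cylinder model and noted that the orientation of the stretched subspace becomes correlated with the stretching. Exact spectra have recently been found, by other methods, for Gaussian white-noise curvature [8] and for random neural networks [9]. Neither covers collisions of finite strength.

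In this paper, we remove the second approximation, and for the leading behavior also the first. There are three results.

1. For uncorrelated collisions, Eq. (12) extends the formula of Ref. [4] to $\varphi\ll d$, with a uniform error bound.
2. For uncorrelated collisions and $\varphi\propto d$, the spectrum converges to the curve given by Eqs. (16), (17) and (23). This also solves the cylinder model of Ref. [7] in the limit of high dimension.
3. For the deterministic billiard, Eq. (26) gives the leading behavior of all but $o(d)$ exponents for $1/d\lesssim\varphi\ll d/\log^2d$.

The infinite-time limit is always taken before $d\to\infty$. For the second result we use a Hamilton–Jacobi equation for a regularized determinant, an idea borrowed from work on matrix Brownian motions [10].

Section II introduces the model, and Sec. III gives exact expressions for the partial stretching factors. The spectrum is derived in Sec. IV and discussed in Sec. V.

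## II. Lyapunov exponents and the Lorentz gas

### A. The Lorentz gas

Spheres of radius $a$ are centered on a Poisson process of density $n$, so they may overlap. A point particle moves between them with speed $v$. We set $a=v=1$ and $m=d-1$. With $\mathcal V_d$ the volume of the unit ball, the reduced density is $\varphi=n\mathcal V_d$ and the collision frequency is $\nu=n\mathcal V_m$.

Deviations along the velocity give two zero exponents. If the reflections are undone, the transverse deviations $\delta r,\delta v\in\mathbb R^m$ obey $\delta\dot r=\delta v$ in free flight. At a collision with impact vector $e\sin\theta$, $|e|=1$, one has [4]

$$
\delta v\to\delta v+(s+w\,ee^T)\,\delta r,\qquad s=2\cos\theta,\qquad w=\frac2{\cos\theta}-2\cos\theta. \tag{1}
$$

We call $s$ the scalar kick and $w\,ee^T$ the rank-one kick.

In the *random flight*, collisions occur at Poisson times of rate $\nu$, and the impact vectors are independent and uniform in the unit ball. Then $e$ is uniform and independent of $\theta$, and $\cos^2\theta$ has the distribution $\mathrm{Beta}(1,m/2)$. Integration gives $\langle s\rangle=\mathcal V_d/\mathcal V_m$, so that

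$$
\nu\langle s\rangle=\varphi,\qquad \langle w\rangle=m\langle s\rangle,\qquad N\equiv\frac{\nu}{\sqrt\varphi}\simeq\sqrt{\frac{\varphi d}{2\pi}}, \tag{2}
$$

where the last form holds for large $d$.

In the *billiard*, the particle starts at an uncovered point with a uniformly distributed direction. We use the standard consequences of Liouville's theorem. The motion is almost surely defined for all times, the medium seen from the particle is stationary, and the mean rate of collisions at each angle $\theta$ is that of the random flight. Ergodicity is not assumed.

### B. Wave-front curvatures

A wave front is a subspace $\delta v=B\,\delta r$ with $B$ symmetric. In free flight $\dot B=-B^2$, and a collision adds $s+w\,ee^T$ to $B$. The following facts are classical [11]. The evolution preserves the order of non-negative matrices, and after a time $t$ any two non-negative solutions differ by at most $1/t$. There is thus a unique stationary solution $B(t)\ge0$, determined by the past. Its graph carries the exponents $\lambda_1\ge\dots\ge\lambda_m\ge0$, and the negative exponents follow by conjugate pairing.

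Choose a $p$-dimensional subspace of this graph uniformly at random at time zero. Let $\Lambda_p(t)$ be its partial stretching factor, the factor by which its volume has grown. By Oseledets' theorem, almost surely,

$$
S_p\equiv\sum_{i=1}^p\lambda_i=\lim_{t\to\infty}t^{-1}\log\Lambda_p(t). \tag{3}
$$

For the random flight the limit is non-random and also holds in the mean.

Dropping the rank-one kicks leaves a scalar problem of Frisch–Lloyd type [12]. Let $\kappa_+>0$ be its stationary curvature, so that $B\ge\kappa_+$. Let $\kappa_->0$ be the time-reversed counterpart, which is determined by the future, obeys $\dot\kappa_-=\kappa_-^2$, and jumps by $-s$. Stationarity gives $\langle\kappa_\pm^2\rangle=\nu\langle s\rangle=\varphi$.

The sum $k=\kappa_++\kappa_-$ is continuous at collisions, where $k\ge s$, and satisfies $\dot k/k=\kappa_--\kappa_+$. Hence $\kappa_+$ and $\kappa_-$ have the same time average $\lambda_{\rm sc}$. For the random flight we denote it by $\lambda_*$. With independent flight times $\tau_i$ and kicks $s_i$,

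$$
\lambda_*=\langle\kappa\rangle=\nu\langle\log[1+\tau(s+\kappa)]\rangle,\qquad
\kappa=\cfrac1{\tau_1+\cfrac1{s_1+\cfrac1{\tau_2+\cdots}}}. \tag{4}
$$

At a collision of the random flight, $k=s+\kappa+\kappa'$, where $\kappa$ and $\kappa'$ are independent copies of this continued fraction, independent of $\theta$.

## III. Partial stretching factors

### A. A single collision

Let the columns of the $m\times p$ matrices $R$ and $V$ be the position and velocity parts of a basis of the subspace. The volume may be measured in any norm, and we use the two-parameter family of Gram matrices

$$
G(\sigma,\eta)=U^TU+\eta R^TR,\qquad U=V+\sigma R. \tag{5}
$$

A scalar kick replaces $G(\sigma,\eta)$ by $G(\sigma+s,\eta)$. A rank-one kick adds $(y+wj)(y+wj)^T-yy^T$ to $G$, where $j=R^Te$ and $y=U^Te$. By the determinant lemma, $\det G$ is multiplied by

$$
\Delta=(1+w\gamma_e)^2+w^2\alpha_e(1-\beta_e), \tag{6}
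$$

with $\alpha_e=j^TG^{-1}j$, $\beta_e=y^TG^{-1}y$ and $\gamma_e=j^TG^{-1}y$. The kick fixes a hyperplane pointwise. In the norm (5), it and its inverse have norm at most $1+w/\sqrt\eta$. Therefore

$$
|\log\Delta|\le2\log(1+w/\sqrt\eta). \tag{7}
$$

### B. Separating the scalar growth

Now take $\eta=0$ and $\sigma=\kappa_-(t)$. Then $\dot U=\kappa_-U$ in free flight, and scalar kicks leave $U$ unchanged. Since $U=(B+\kappa_-)R$, a rank-one kick acts as

$$
U\to(1+\omega\,ee^TA)\,U,\qquad \omega=w/k,\qquad A=k\,(B+\kappa_-)^{-1}.
$$

Here $A$ is evaluated just before the collision, and $0<A\le1$. Let $P$ project onto the range of $U$, and put $x=Pe$, $x'=PAe$ and $X=|x|^2$. Equation (6) becomes

$$
\Delta=(1+\omega\,x\cdot x')^2+\omega^2(1-X)|x'|^2. \tag{8}
$$

The argument for Eq. (7) now gives $|\log\Delta|\le2\log(1+\omega)\le2\log(1/\cos^2\theta)$, which is integrable. Stationary changes of norm do not affect growth rates, so

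$$
S_p=p\lambda_{\rm sc}+\lim_{t\to\infty}\frac1{2t}\sum_{0<t_i<t}\log\Delta_i . \tag{9}
$$

This identity holds for both the random flight and the billiard.

## IV. The spectrum

Subsections A to C concern the random flight, and subsection D the billiard.

### A. Densities small compared with the dimension

If $A$ were the identity, Eq. (8) would reduce to $\Delta_0=1+[(1+\omega)^2-1]X$, whose distribution does not depend on $P$. We measure the deviation by $L=-\log\det A$. In this subsection $C$ denotes absolute constants.

*The size of $L$.* Number the preceding collisions backwards, and let $T_i$ be the time elapsed since collision $i$. Vectors in the graph of $B$ with $e\cdot\delta r=0$ at collisions $1,\dots,j-1$ have felt only scalar kicks since collision $j$. They form a subspace of codimension at most $j-1$. By the min-max principle, the $j$-th largest eigenvalue of $B$ is at most the scalar curvature $\kappa^{(j)}$ started from $+\infty$ just after collision $j$.

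The ratio $r_j=(\kappa^{(j)}-\kappa_+)/(\kappa^{(j)}+\kappa_-)$ starts at 1, is unchanged at collisions, and obeys $\dot r_j=-kr_j$. Hence $1/r_j\ge\exp\int\kappa_+dt$. This exponential is the growth factor of an increasing solution of the scalar equation, so it is at least $1+M_j$, where $M_j=\sum_{i\le j}s_iT_i$. Since $(\kappa^{(j)}+\kappa_-)/k=1/(1-r_j)$, we have $L\le\sum_j\log(1+1/M_j)$.

The beta and gamma distributions of $\cos^2\theta_i$ and $T_i$ give

$$
\langle(s_iT_i)^{-3/4}\rangle\le C\,(i\langle s\rangle/\nu)^{-3/4}=C\,(N^2/i)^{3/4}.
$$

Using $M_j\ge j\prod_{i\le j}(s_iT_i)^{1/j}$ and Hölder's inequality, we find $\langle M_j^{-3/4}\rangle\le C(N/j)^{3/2}$. With $1+z\le(1+z^{3/4})^{4/3}$ and Jensen's inequality,

$$
\langle L\rangle\le\tfrac43\sum_{j\ge1}\log\left[1+C(N/j)^{3/2}\right]\le CN. \tag{10}
$$

*Comparison of $\Delta$ and $\Delta_0$.* Condition on all collision times and angles, on the initial subspace, and on the earlier vectors $e$. Then $A$, $P$ and $\omega$ are fixed, and $e=g/|g|$ with $g$ a standard Gaussian vector. Put $\epsilon=|x-x'|/|x|$ and $q=e^TAe$.

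By Eq. (8), $\sqrt\Delta$ is the length of a vector that is affine in $x'$. The triangle inequality gives $|\sqrt\Delta-\sqrt{\Delta_0}|\le\omega|x-x'|$. As $\sqrt{\Delta_0}\ge\omega|x|$, this yields $|\sqrt{\Delta/\Delta_0}-1|\le\epsilon$.

For large $\epsilon$ we also need the lower bound

$$
\Delta/\Delta_0\ge(q^2/16)\min(1,|x'|^2/|x|^2).
$$

There are two cases.

- If $1-X<q^2/4$, then $x\cdot x'\ge q-\sqrt{1-X}\ge q/2$. Thus $\Delta\ge(q^2/4)(1+\omega)^2\ge(q^2/4)\Delta_0$.
- If $1-X\ge q^2/4$, view $\Delta$ as a quadratic form in $(1,\omega|x'|)$. It has determinant $1-X$ and trace at most 2, so $\Delta\ge\frac12(1-X)(1+\omega^2|x'|^2)$. Moreover $\Delta_0\le2(1+\omega^2X)$.

Consequently $|\log(\Delta/\Delta_0)|$ is at most $4\epsilon$ if $\epsilon\le\frac12$, and is always at most

$$
C+2|\log q|+\left|\log\left(|PAg|^2/|Pg|^2\right)\right|.
$$

By Jensen's inequality $|\log q|\le-e^T(\log A)e$, which has mean $L/m$. In a suitable basis $|PAg|^2=\sum_{i\le p}\mu_ig_i^2$, where $\mu_i\le1$ and, by interlacing, $\prod\mu_i\ge e^{-2L}$. The inequality of arithmetic and geometric means then bounds the last logarithm by $2L/p+Y$, where $Y$ has mean square at most $C$.

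Finally, $\langle|P(1-A)g|^2\rangle\le\mathrm{tr}(1-A)^2\le L$. For every $\delta>0$,

$$
\langle\min(\epsilon^2,1)\rangle_e\le\mathrm{Prob}(|Pg|^2\le p\delta^2)+\frac L{p\delta^2}\le2\delta+\frac L{p\delta^2}.
$$

Choosing $\delta=(L/p)^{1/3}$ and using the Cauchy–Schwarz inequality, we obtain

$$
\langle|\log(\Delta/\Delta_0)|\rangle_e\le C\left[(L/p)^{1/6}+L/p\right]. \tag{11}
$$

*The result.* Substituting Eqs. (10) and (11) into Eq. (9) gives, for every $d\ge2$, $1\le p\le m$ and $\varphi>0$,

$$
\boxed{\ \left|S_p-p\lambda_*-\frac\nu2\left\langle\log\left[1+(\Omega^2-1)X_p\right]\right\rangle\right|\le C\nu\left[\left(\frac Np\right)^{1/6}+\frac Np\right].\ } \tag{12}
$$

Here $\Omega=1+w/(s+\kappa+\kappa')$. The variable $X_p$ is independent of $\Omega$ and has the distribution $\mathrm{Beta}(\frac p2,\frac{m-p}2)$, with $X_m=1$.

As $N\to0$, the curvatures $\kappa$ and $\kappa'$ become negligible compared with $s$. Then $\Omega$ becomes $1/\cos^2\theta$ and $\lambda_*$ becomes $\nu\langle\log\tau s\rangle$, which is the formula of Ref. [4].

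Equation (12) remains accurate much further. Let $d\to\infty$ with $\varphi/d\to0$ and $p/m\to\xi\in(0,1)$. Then $N/p\to0$. Also $\Omega\to\infty$ in probability, because $w$ is of order $\sqrt d$ and $\langle\kappa^2\rangle=\varphi$.

For two indices $p_1<p_2$, couple $X_{p_1}\le X_{p_2}$. The difference of the logarithms in Eq. (12) lies between 0 and $\log(X_{p_2}/X_{p_1})$, and its mean tends to $\log(\xi_2/\xi_1)$. Thus

$$
\nu^{-1}\sum_{p_1<i\le p_2}(\lambda_i-\lambda_*)\to\tfrac12\log(\xi_2/\xi_1).
$$

Since the exponents are ordered, we may let $\xi_1$ and $\xi_2$ approach $\xi$, and find

$$
\lambda_p=\lambda_*+\frac{\nu}{2p}\,[1+o(1)]. \tag{13}
$$

### B. Densities proportional to the dimension

When $\varphi\propto d$, the error in Eq. (12) is no longer small. We treat this regime for general independent marks $(s,w)\ge0$, with $e$ uniform and independent of them. We assume that, as $m\to\infty$,

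$$
\nu/m\to\rho\in(0,\infty),\qquad\nu\langle s\rangle\to b^2,\qquad\nu\langle s^2\rangle\to0, \tag{14}
$$

and that $w$ has bounded mean and converges in distribution to a strictly positive variable. Averages over $w$ below refer to this limit.

The Lorentz gas with $\varphi=\hat\varphi d$ satisfies these assumptions in the time unit $d^{-1/2}$. It has $\rho=\hat\varphi/\sqrt{2\pi}$, $b^2=\hat\varphi$ and $w=2/\chi$, where $\chi$ has density $\chi e^{-\chi^2/2}$.

Let $p/m\to\xi\in(0,1)$, and define $f=(2m)^{-1}\log\det G$ as a function of $z=(\sigma,\eta)$. The averages of $\gamma_e$, $\alpha_e$ and $\beta_e$ over $e$ are

$$
\gamma=\partial_\sigma f,\qquad\alpha=2\partial_\eta f,\qquad\beta=p/m-\eta\alpha.
$$

In free flight, differentiation of Eq. (5) gives $\dot f=\sigma p/m+(\eta-\sigma^2)\gamma-2\sigma\eta\alpha$. We will show that the kicks complete this to the Hamiltonian

$$
H=\sigma\xi+(\eta-\sigma^2+b^2)\gamma-2\sigma\eta\alpha+\frac\rho2\langle\log\bar\Delta\rangle,\qquad
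\bar\Delta=(1+w\gamma)^2+w^2\alpha(1-\xi+\eta\alpha). \tag{15}
$$

*A stationary point of $H$.* For $0<u\le1$ put $D=4\sigma^2+uw(w+4\sigma)$, and define $\sigma(u)>0$ by

$$
\sigma^2=b^2+\rho\sigma\left\langle\frac{w\,[4\sigma+(1+u)w]}{D}\right\rangle. \tag{16}
$$

Then define $\lambda(u)>0$ and $\xi(u)$ by

$$
\lambda^2=\sigma^2-\rho\sigma u\left\langle\frac{w^2}D\right\rangle,\qquad\xi=1-(1-u)\frac\lambda\sigma. \tag{17}
$$

After division by $\sigma^2$, the right side of Eq. (16) decreases from $\infty$ to 0 as $\sigma$ increases, and it decreases with $u$. So $\sigma(u)$ is unique, smooth and decreasing. Equation (16) also shows that $\lambda^2=b^2+\rho\sigma\langle w(w+4\sigma)/D\rangle>0$. Furthermore,

$$
1-\frac{\lambda^2}{\sigma^2}=\frac\rho\sigma\left\langle\left(1+\frac{4\sigma}w+\frac{4\sigma^2}{uw^2}\right)^{-1}\right\rangle
$$

increases with $u$ and vanishes as $u\to0$. Hence $\xi(u)$ maps $(0,1)$ onto itself with positive derivative, and $\lambda(u)$ decreases.

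For the value of $u$ belonging to our $\xi$, set

$$
\sigma_*=\sigma,\qquad\eta_*=\frac{1-u}u(\sigma^2-\lambda^2),\qquad\gamma_*=\frac u{2\sigma},\qquad\alpha_*=\frac{\gamma_*}{\sigma+\lambda}. \tag{18}
$$

At this point $\bar\Delta=D/4\sigma^2$, $1-\xi+2\eta\alpha=1-u$, and $\frac\rho2\alpha\langle w^2/\bar\Delta\rangle=\sigma-\lambda$. The derivatives of $H$ are

$$
\begin{aligned}
H_\sigma&=\xi-2\sigma\gamma-2\eta\alpha,&
H_\eta&=\gamma-2\sigma\alpha+\tfrac\rho2\alpha^2\langle w^2/\bar\Delta\rangle,\\
H_\gamma&=\eta-\sigma^2+b^2+\rho\langle w(1+w\gamma)/\bar\Delta\rangle,&
H_\alpha&=-2\sigma\eta+\tfrac\rho2(1-\xi+2\eta\alpha)\langle w^2/\bar\Delta\rangle.
\end{aligned} \tag{19}
$$

Substitution shows that all four vanish, $H_\gamma$ by Eq. (16). The stationary value $H_*(\xi)$ therefore satisfies

$$
\frac{dH_*}{d\xi}=\frac{\partial H}{\partial\xi}=\sigma-\frac\rho2\alpha\left\langle\frac{w^2}{\bar\Delta}\right\rangle=\lambda. \tag{20}
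$$

It remains to prove that $S_p/m\to H_*$. We do so by comparing the true subspace with a reference subspace that starts at the stationary point.

*The reference subspace.* Take a subspace spanned by $p$ coordinate directions in the graph of a diagonal matrix. A direction with curvature $B_0$ contributes

$$
\frac1m\,\frac{(B_0+\sigma,\ 1)}{(B_0+\sigma)^2+\eta}
$$

to $(\gamma,\alpha)$. For $0<B_0<\infty$, $m$ times this point traces the arc of the ellipse $\gamma^2+\eta\alpha^2=\alpha$ on which $\gamma>\sigma\alpha$.

At the point (18) one has $\gamma-\sigma\alpha=\lambda\alpha>0$ and $\xi\alpha-\gamma^2-\eta\alpha^2=\alpha^2(\sigma^2-\lambda^2+\eta)>0$. So $(\gamma_*,\alpha_*)/\xi$ lies on a chord joining $B_0=0$ to some finite $B_0$. Mixing these two curvatures gives an initial subspace whose $(\gamma,\alpha)$ at $z_*=(\sigma_*,\eta_*)$ tends to $(\gamma_*,\alpha_*)$. We denote its function $f$ by $\tilde f$.

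*Admissible gradients.* Fix a time $T$. With probability tending to one, both subspaces satisfy, for all $0\le t\le T$ and $\sigma,\eta>0$,

$$
\gamma\ge\sigma\alpha,\qquad\gamma^2+\eta\alpha^2\le\alpha,\qquad\alpha\ge\frac c{1+\sigma^2+\eta}, \tag{21}
$$

with $c>0$ independent of $T$. The first inequality follows from $R^TV\ge0$, and the second from $\gamma^2\le\alpha\beta$.

For the third, let $\delta=\xi/4\rho$. With probability tending to one, every interval of length $\delta$ in $[-\delta,T]$ contains fewer than $\xi m/2$ collisions, with $\sum s\le b^2\delta+1$. A subspace of dimension at least $\xi m/3$ has then felt only scalar kicks during $[t-\delta,t]$. On it, $|\delta v|\le(1/\delta+b^2\delta+1)|\delta r|$. For the reference subspace at $t<\delta$, use $[0,t]$ and replace $1/\delta$ by $B_0$. The min-max principle, applied to $\alpha=m^{-1}\mathrm{tr}\,G^{-1}R^TR$, gives the claim.

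For each $z$ the set (21) is convex. On it, $\alpha\le1/(\sigma^2+\eta)$ and

$$
1+(1-\xi)w^2\alpha\le\bar\Delta\le3(1+w^2\alpha).
$$

In particular, all derivatives of $H$ are bounded when $z$ ranges over a compact set.

*An invariant region.* Consider the compact convex set

$$
K=\{\sigma\ge\sigma_0,\ \ \eta\ge\eta_0,\ \ (\sigma-1)^2+\eta\le\ell^2\}.
$$

It can be chosen so that $z_*$ is in its interior and the vector $(H_\gamma,2H_\alpha)$ points inward on its boundary for every admissible gradient. The three sides are fixed in turn.

- On the curved side, use $w(1+w\gamma)/\bar\Delta\le w$ and $w^2/\bar\Delta\le w/\sqrt{(1-\xi)\alpha}$. Then
$$2(\sigma-1)H_\gamma+2H_\alpha=-2\sigma^2(\sigma-1)-2\eta(\sigma+1)+O(\ell)\le-2\ell^2+O(\ell),$$
which is negative for large $\ell$.
- At $\sigma=\sigma_0$, one has $H_\gamma\ge-\sigma_0^2+\frac\rho3\langle\min(w,\sigma_0)\rangle$, which is positive for small $\sigma_0$.
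- At $\eta=\eta_0$, one has $2H_\alpha\ge-4(\ell+1)\eta_0+\frac\rho3(1-\xi)\langle w^2/(1+w^2/\sigma_0^2)\rangle$, which is positive for small $\eta_0$.

The set $K$ does not depend on $T$ or $m$.

*The evolution equation.* Define the remainder $\mathcal E_t$ by

$$
f_t(z)=f_0(z)+\int_0^tH(z,\gamma_{t'},\alpha_{t'})\,dt'+\mathcal E_t(z). \tag{22}
$$

We claim that $\sup_{t\le T}\|\mathcal E_t\|_{C^1(K)}\to0$ in probability, for both subspaces.

For $\eta\ge\eta_0$, each derivative of $G$ is bounded, as a quadratic form, by a constant times $G$. Hence the derivatives of $f$ of each positive order are bounded, uniformly in $m$ and in the subspace. Similarly, $\alpha_e$, $\beta_e$ and $\gamma_e$ are quadratic forms in $e$ whose matrices are bounded and Lipschitz in $\sigma$. Their variances are $O(1/m)$.

At a collision, $f(z)$ jumps by

$$
s\gamma+O(s^2)+\frac1{2m}\log\Delta(\sigma+s,\eta).
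$$

By the variance bound, $\Delta-\bar\Delta\to0$ in probability. Since $\bar\Delta\ge1$ and Eq. (7) gives uniform integrability, the conditional mean of $\log\Delta$ is $\langle\log\bar\Delta\rangle+o(1)$, uniformly in the subspace. The drift of $f$ is thus $H+o(1)$. The martingale part has variance $O(T\nu[\langle s^2\rangle+m^{-2}])$, which vanishes. By Doob's inequality, $\sup_{t\le T}|\mathcal E_t(z)|\to0$ at each $z$.

When Eq. (21) holds, Eq. (22) bounds the first and second derivatives of $\mathcal E_t$ on $K$ by a constant times $1+T$. Pointwise convergence then implies convergence in $C^1(K)$, as claimed.

*Long times.* Differentiate Eq. (22) for $\tilde f$ at $z_*$. The Hessian of $\tilde f$ is bounded, and the derivatives (19) vanish at the stationary point. The distance $\varrho_t$ of $(\tilde\gamma_t,\tilde\alpha_t)$ from $(\gamma_*,\alpha_*)$ therefore obeys $\varrho_t\le o(1)+C\int_0^t\varrho_{t'}dt'$. By Gronwall's inequality it tends to zero, so that

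$$
\tilde f_T(z_*)-\tilde f_0(z_*)\to TH_*.
$$

Now normalize both bases so that $f_0(z_*)=\tilde f_0(z_*)=0$, and let $F=f-\tilde f-\mathcal E+\tilde{\mathcal E}$. The gradient bound gives $|F_0|\le C_K$ on $K$, with $C_K$ independent of $T$ and $m$. Subtracting the two evolution equations yields

$$
\partial_tF=\mathbf c\cdot\nabla F+\mathbf c\cdot\nabla(\mathcal E-\tilde{\mathcal E}),
$$

where $\mathbf c$ is the average of $(H_\gamma,2H_\alpha)$ over the segment joining the two gradients. This field is bounded and points inward. So $\mathbf c\cdot\nabla F\le0$ at a maximum of $F$ over $K$, and $\mathbf c\cdot\nabla F\ge0$ at a minimum. It follows that $\max_K|F_T|\le C_K+o(1)$, and

$$
|f_T(z_*)-f_0(z_*)-TH_*|\le C_K+o(1).
$$

By Eq. (7) the increments of $f$ are bounded in mean square, so this also holds in the mean. All estimates are uniform over subspaces of the graph of $B$, and thus apply to each of the intervals $[jT,(j+1)T]$. Summing over $j$ and using Eq. (3) gives $|S_p/m-H_*|\le C_K/T+o(1)$. As $T$ is arbitrary, $S_p/m\to H_*(\xi)$.

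*The result.* Since $S_p$ is concave in $p$, its slopes converge to the derivative (20). Under the assumptions stated with Eq. (14), we have shown that

$$
\boxed{\ \lambda_p\to\lambda(u)\quad\text{whenever}\quad p/m\to\xi(u),\qquad0<u<1,\ } \tag{23}
$$

with $\lambda(u)$ and $\xi(u)$ given by Eqs. (16) and (17). For the Lorentz gas in the original units, $\lambda_p\simeq\sqrt d\,\lambda(u)\,v/a$.

### C. Cylindrical scatterers

The model simulated in Ref. [7] is a random flight among isotropically oriented cylinders with two spherical directions. Each collision then gives a rank-one kick only, with $w=2v_\perp/(a\cos\theta)$. Here $v_\perp$ and $\theta$ are the speed and the angle of incidence in the plane of the circular cross-section. At fixed kinetic energy per degree of freedom, $w$ has a limiting distribution and bounded mean. Equation (23) therefore applies with $b=0$, at any density.

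In the subsequent dilute limit, $w\to\infty$ at fixed $\rho$, Eqs. (16) and (17) reduce to

$$
\sigma=\rho\,\frac{1+u}u,\qquad\lambda=\rho\,\frac{\sqrt{1+u}}u,\qquad1-\xi=\frac{1-u}{\sqrt{1+u}}.
$$

Eliminating $u$ gives the closed form

$$
\lambda=\rho\,\frac{3(1-\xi)+\sqrt{8+(1-\xi)^2}}{2\xi(2-\xi)}. \tag{24}
$$

### D. The deterministic billiard

For the billiard, $B\ge\kappa_+$ implies $\lambda_m\ge\lambda_{\rm sc}$. Equation (9) with $p=m$, together with the bound below Eq. (8), gives

$$
\langle S_m-m\lambda_{\rm sc}\rangle\le\nu\langle\log(1/\cos^2\theta)\rangle\le\nu(1+\log d).
$$

The differences $\lambda_i-\lambda_{\rm sc}$ are non-negative and ordered. Hence, in every dimension and at every density,

$$
\langle|\lambda_p-\lambda_{\rm sc}|\rangle\le\sqrt\varphi\,\frac{N(1+\log d)}p. \tag{25}
$$

It remains to compare $\lambda_{\rm sc}$ with $\lambda_*$.

*Short times.* For fixed $h$, the total variation distance between the billiard and the random flight on $[0,h/\nu]$ vanishes as $d\to\infty$, at any density. To see this we use Gallavotti's representation [13].

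Call a flight path consistent if each sphere implied by its collisions touches the path only at its own collision. The billiard follows such a path if these spheres are present and no other center lies in the tube swept out by the path. Outside the ball around the starting point, this tube has volume at most $\mathcal V_mt$. The probability density of a consistent path is therefore at least as large for the billiard as for the flight. It thus suffices to show that flight paths are consistent with probability tending to one.

Just after collision $i$, the velocity component along its normal is $\cos\theta_i$, of order $m^{-1/2}$. A later collision $j$ changes this component by at most $2\cos^2\theta_j$ plus $2\cos\theta_j$ times one component of a uniform unit vector. The mean size of this change is $O(1/m)$, and the mean number of collisions is $h$. With probability tending to one the component stays positive, so the path remains outside the tangent plane of sphere $i$. Earlier times are covered by the reversibility of the flight. This proves the claim.

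*The scalar exponent.* Take $1/\sqrt\varphi$ as the unit of time. Collisions then have rate $N$, the measure $\mu=\sum_is_i\delta_{t_i}$ has mean density 1, and $\langle\kappa_+^2\rangle=1$. Assume that $N$ is bounded below, and pass to a subsequence along which it converges in $(0,\infty]$. On bounded intervals, $\mu$ has the same limiting distribution for the billiard and the flight:

- If the limit of $N$ is finite, the short-time comparison shows that $\mu$ tends to a compound Poisson measure.
- If $N\to\infty$, consider the mass $Z$ of an interval of length $h/N$. It has the same mean in both models, and $\langle|Z-\langle Z\rangle|\rangle=2\langle(\langle Z\rangle-Z)_+\rangle$ involves a bounded function of $Z$. By the short-time comparison this is at most $[Ch^{-1/2}+o(1)]\,h/N$. Summing over intervals and letting $h\to\infty$ shows that $\mu$ tends to Lebesgue measure.

Let $W_T=\log y(T)$, where $\ddot y=\mu y$, $y(0)=1$ and $\dot y(0)=0$. This is a continuous functional of $\mu$. The solution with initial slope $\kappa_+(0)$ lies between $y(t)$ and $[1+t\kappa_+(0)]\,y(t)$, so

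$$
0\le W_T\le\int_0^T\kappa_+\,dt\le W_T+\log[1+T\kappa_+(0)].
$$

In particular $W_T$ is uniformly integrable. For the limiting measure, which is ergodic, $W_T/T$ converges in the mean to a constant $\lambda_\infty>0$. For Lebesgue measure $\lambda_\infty=1$.

By the ergodic theorem, $\lambda_{\rm sc}$ is the conditional expectation of $T^{-1}\int_0^T\kappa_+dt$ given the invariant events. Therefore

$$
\langle|\lambda_{\rm sc}-\lambda_\infty|\rangle\le\langle|W_T/T-\lambda_\infty|\rangle+T^{-1}\log(1+T).
$$

The right side vanishes if first $d\to\infty$ and then $T\to\infty$. The same argument for the flight gives $\lambda_*\to\lambda_\infty$.

*The result.* We return to the original units and combine this with Eq. (25). If $d\to\infty$, $\varphi d$ is bounded below, and $p/(N\log d)\to\infty$, then the exponents of the deterministic billiard satisfy

$$
\boxed{\ \left\langle\left|\lambda_p/\lambda_*-1\right|\right\rangle\to0,\qquad\text{with}\quad\lambda_*\simeq\sqrt\varphi\,\frac va\quad\text{if}\quad\varphi d\to\infty.\ } \tag{26}
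$$

For $\varphi=o(d/\log^2d)$ this covers all but $o(d)$ of the positive exponents.

## V. Discussion

The parameter $N$ is the number of collisions that a wave front remembers, and the theory of Ref. [4] is the limit $N\to0$. Its offset $\nu\langle\log\tau s\rangle$ becomes negative at large $N$. The correct offset $\lambda_*$ crosses over to $\sqrt\varphi$ instead. The shape $\nu/2p$ of the bulk is more robust, and by Eq. (13) it persists until $N$ is comparable to $d$. The two regimes join smoothly: for $\hat\varphi\to0$, Eqs. (16) and (17) give $\lambda\simeq b+\rho/2\xi$, which is Eq. (13).

The growth of $\lambda_1-\lambda_2$ as $\log d$, found in Ref. [4], does not continue indefinitely at fixed $\nu$, $a$ and $v$. Before a collision $B\le1/\tau'$, with $\tau'$ the preceding flight time. In the next flight, $|\delta r|$ therefore grows by at most the factor $1+\tau/\tau'+\tau s+\tau w|e\cdot\delta\hat r|$. By Eq. (2), $\langle w|e\cdot\delta\hat r|\rangle\le\langle w\rangle/\sqrt m\le C$. So for the random flight $\lambda_1\le\nu[C+\log(1+1/\nu)]$ in every dimension.

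Two published results provide checks on the curve. For cylinders matched to hard disks with single-particle collision frequency $\bar\nu$, one has $\rho=\bar\nu/4$. Equation (24) then ends at $\sqrt2\,\bar\nu/4\approx0.354\,\bar\nu$. The simulations of Ref. [7], at finite particle number, gave $0.37\,\bar\nu$ for the smallest positive exponent.

Second, one may formally expand Eqs. (16) and (17) for weak kicks at $u=1$, with $\rho\langle w^2\rangle=J^2$ and $b^2+\rho\langle w\rangle=-E$. This gives $\sigma^3+E\sigma+J^2/2=0$ and $\lambda^2=\sigma^2-J^2/4\sigma$. These are the equations found by Grabsch [8] for the smallest exponent of many channels with white noise.

Equations (12), (13) and (23) have been proved for uncorrelated collisions only. For the billiard we have established the leading behavior (26), but not the correction $\nu/2p$. At $\varphi\propto d$ recollisions are expected to modify the curve, and we do not claim it for the billiard. Also, Eq. (23) concerns the bulk and does not fix the individual exponents at either edge.

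## VI. Conclusion

In this paper we have extended the Lyapunov spectrum of the high-dimensional random Lorentz gas from densities $\varphi\ll1/d$ to densities of order $d$, with exact tangent dynamics and uncorrelated collisions. For $\varphi\ll d$ the bulk consists of a scalar exponent plus a correction $\nu/2p$. For $\varphi\propto d$, and for isotropic cylinders, it follows an explicit curve. The scalar exponent also gives the leading behavior of the deterministic billiard over most of this range.

Systems of many hard particles remain open. Their collisions are not isotropic in configuration space, so the two-parameter family of norms used here no longer leads to a closed equation.
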